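\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}

\title{A waiting time approach to consecutive pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perarnau used Suen's inequality to show that every non-monotone consecutive pattern of length $m$ has growth rate at most $1-1/m!+O(1/(m^2\,m!))$. We give a self-contained one-page proof, with an explicit constant valid for all $m\geq 3$, by applying a union bound to the waiting time for the pattern. The same argument shows that monotone patterns are the most avoided ones for permutations of every length. We also recover Perarnau's lower bound and his result on typical patterns.
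\end{abstract}

\section{Introduction}

Write $\S_n$ for the set of permutations of $\{1,\dots,n\}$. Given distinct real numbers $x_1,\dots,x_k$, their \emph{standardization} $\st(x_1,\dots,x_k)$ is the element of $\S_k$ with the same relative order. An \emph{occurrence} of a pattern $\sigma\in\S_m$ in a sequence is a block of $m$ adjacent entries with standardization $\sigma$. Let $\alpha_n(\sigma)$ count the permutations in $\S_n$ that \emph{avoid} $\sigma$, meaning that they have no occurrence of it. The patterns $(12\dots m)$ and $(m\dots21)$ are the \emph{monotone} ones.

The systematic study of these numbers began with Elizalde and Noy~\cite{en2003}; see~\cite{survey} for a survey. Elizalde~\cite{e2006} established the existence of the \emph{growth rate}
\[
\rho_\sigma=\lim_{n\to\infty}\left(\frac{\alpha_n(\sigma)}{n!}\right)^{1/n}.
\]
The Consecutive Monotone Pattern (CMP) conjecture of~\cite{en2003} asserts that $\rho_\sigma\leq\rho_{(12\dots m)}$ for all $\sigma\in\S_m$. It was proved by Elizalde~\cite{e2013} with generating functions. Perarnau~\cite{p2013} then gave a probabilistic proof for $m\geq5$.

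The main theorem of~\cite{p2013} is the bound $\rho_\sigma\leq 1-1/m!+O(1/(m^2\,m!))$ for non-monotone $\sigma$. The proof there gives the error term $14/(m^2\,m!)$ for large $m$. Our purpose is to give a simpler proof, which yields the following form of it.

\begin{theorem}\label{thm:UB}
For every $m\geq3$ and every non-monotone $\sigma\in\S_m$,
\[
\rho_\sigma\leq 1-\frac1{m!}+\frac{14}{(m+2)!}\;.
\]
\end{theorem}

Perarnau's proof rests on Suen's correlation inequality~\cite{s1990}, as does its extension to Mallows permutations in~\cite{cde}. A bound of this order can also be extracted from the estimates in~\cite{e2013}. Those require the cluster method, a proof that the terms of the cluster expansion decrease, and singularity analysis.

We need none of these tools. The idea is to bound the sum $\sum_{n\ge0}\alpha_n(\sigma)/n!$ instead of its individual terms. This sum is at least $1/(1-\rho_\sigma)$. It is also the mean waiting time for $\sigma$ in a random sequence, and one union bound controls it from above.

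The separate ingredients have precedents. Appending a pattern to a sequence that avoids it, and asking where the first occurrence ends, is the classical device of Solov'ev~\cite{s1966} and of Guibas and Odlyzko~\cite{go1981} for words. Elizalde and Lin~\cite{el} identified the above sum as a mean waiting time. Rastegar~\cite{r2023} used submultiplicativity and first-occurrence recurrences to bound $\rho_\sigma$, with bounds expressed through values of $\alpha_n(\sigma)$ for the given pattern. Our count of overlapping pairs of occurrences is the one in~\cite{e2013}. What we add is Lemma~\ref{lem:wait}, which passes through the mean waiting time and takes the place of both Suen's inequality and the cluster expansion.

The remaining results are by-products, and Theorem~\ref{thm:UB} does not depend on them. The first is a form of the CMP conjecture that holds for each $n$.

\begin{theorem}\label{thm:CMP}
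For every $n\geq m\geq4$ and every non-monotone $\sigma\in\S_m$,
\[
\alpha_n(\sigma)\leq\left(1-\frac{1}{14\,(m+1)!}\right)^{n-m}\alpha_n(12\dots m)\;.
\]
In particular, $\rho_\sigma<\rho_{(12\dots m)}$.
\end{theorem}

For $m=3$, it is shown in~\cite{en2003} that $\alpha_n(132)<\alpha_n(123)$ when $n\geq4$, and the other non-monotone patterns are symmetric to $132$. Hence $\alpha_n(\sigma)\leq\alpha_n(12\dots m)$ for all $m$, $n$ and $\sigma\in\S_m$. This is how the conjecture is stated in~\cite{bona}. To our knowledge it was previously proved only for $n$ large in terms of $\sigma$.

The next two theorems are explicit versions of the other two results of~\cite{p2013}.

\begin{theorem}\label{thm:LB}
Let $m\geq4$ and $\lambda=1-1/(m!-m)$. For every $\sigma\in\S_m$ and $n\geq1$ we have $\alpha_n(\sigma)\geq\lambda\, n\,\alpha_{n-1}(\sigma)$. In particular,
\[
\rho_\sigma\geq\lambda=1-\frac1{m!}-O\left(\frac{m}{(m!)^2}\right).
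\]
\end{theorem}

\begin{theorem}\label{thm:typ}
Let $2\leq k\leq m/2$. With probability at least $1-\frac{2}{(k+1)!}-m2^{-m/2}$, a uniformly random $\sigma\in\S_m$ satisfies
\[
\rho_\sigma\leq1-\frac1{m!}+\frac{2}{(m-k)!\,m!}\;.
\]
\end{theorem}

Section~\ref{sec:UB} contains the whole proof of Theorem~\ref{thm:UB}. Theorems~\ref{thm:CMP}, \ref{thm:LB} and~\ref{thm:typ} are proved in Sections~\ref{sec:CMP}, \ref{sec:LB} and~\ref{sec:typ}, respectively.

\section{The upper bound on $\rho_\sigma$}\label{sec:UB}

Fix $\sigma\in\S_m$. Let $X_1,X_2,\dots$ be independent and uniform in $[0,1]$, so that $\st(X_1,\dots,X_n)$ is uniform in $\S_n$. For $n\geq0$, let $A_n$ be the event that $\st(X_{n+1},\dots,X_{n+m})=\sigma$. Let $T$ be the position where the first occurrence of $\sigma$ ends. Put
\[
a_n=\Pr(T>n)=\frac{\alpha_n(\sigma)}{n!}\quad(n\geq0),\qquad q_d=\Pr(A_0\cap A_d)\quad(1\leq d\leq m-1),
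\]
with the convention that $a_n=0$ for $n<0$.

\begin{lemma}\label{lem:wait}
Let $q=q_1+\dots+q_{m-1}$. Then $\rho_\sigma\leq1-\frac1{m!}+q$.
\end{lemma}

\begin{proof}
Suppose that $T>n$ and that $A_n$ holds. Then $T=n+m-d$ for some $0\leq d\leq m-1$. If $d\geq1$, then both $T>n-d$ and $A_{n-d}\cap A_n$ hold. These two events involve disjoint sets of variables, so they are independent, and the same is true of $T>n$ and $A_n$. The union bound gives
\begin{equation}\label{eq:key}
\frac{a_n}{m!}\leq\Pr(T=n+m)+\sum_{d=1}^{m-1}q_d\,a_{n-d}\qquad(n\geq0).
\end{equation}
Summing over $0\leq n\leq N$, we get $\left(\frac1{m!}-q\right)\sum_{n=0}^N a_n\leq1$.

If a sequence of length $kn$ avoids $\sigma$, so do its $k$ successive blocks of length $n$. Thus $a_{kn}\leq a_n^k$, and letting $k\to\infty$ gives $\rho_\sigma^n\leq a_n$. We may assume that $q<1/m!$, since otherwise the lemma is trivial. Then
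\[
\sum_{n\geq0}\rho_\sigma^n\leq\sum_{n\geq0}a_n\leq\left(\frac1{m!}-q\right)^{-1},
\]
and so $1-\rho_\sigma\geq\frac1{m!}-q$.
\end{proof}

It remains to see that overlapping occurrences are rare.

\begin{lemma}\label{lem:pairs}
We have $q_d\leq\binom{2d}{d}/(m+d)!$ for $1\leq d\leq m-1$. If $\sigma$ is not monotone, then $q_1=0$.
\end{lemma}

\begin{proof}
On $A_0\cap A_d$, the pattern dictates every comparison among $X_1,\dots,X_{m+d}$, except possibly those between a \emph{left} entry $X_1,\dots,X_d$ and a \emph{right} entry $X_{m+1},\dots,X_{m+d}$. The left entries are in a prescribed order, and so are the right entries. Two ordered lists of length $d$ can be interleaved in $\binom{2d}{d}$ ways. So at most $\binom{2d}d$ of the $(m+d)!$ equally likely orders are possible.

On $A_0\cap A_1$, for $1\leq i\leq m-2$, each of $\sigma_i<\sigma_{i+1}$ and $\sigma_{i+1}<\sigma_{i+2}$ is equivalent to $X_{i+1}<X_{i+2}$. This forces $\sigma$ to be monotone.
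\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
By the two lemmas,
\[
\rho_\sigma\leq1-\frac1{m!}+\sum_{d=2}^{m-1}\frac{\binom{2d}{d}}{(m+d)!}\;.
\]
The first term of the sum is $6/(m+2)!$. For $2\leq d\leq m-2$, the ratio of term $d+1$ to term $d$ is less than $4/(m+d+1)\leq4/7$. Hence the sum is at most $\frac73\cdot\frac{6}{(m+2)!}=\frac{14}{(m+2)!}$.
\end{proof}

\section{A proof of the CMP conjecture for every $n$}\label{sec:CMP}

Here we use~\eqref{eq:key} without summing it. We also use Theorem~\ref{thm:LB}, whose proof in Section~\ref{sec:LB} does not rely on this section.

Let $c_d=(m+d)!\,q_d$ be the number of orders of $X_1,\dots,X_{m+d}$ in which $A_0\cap A_d$ holds. To reach small values of $m$ we sharpen Lemma~\ref{lem:pairs} slightly. The first bound below, and the idea of comparing the two ranks of a shared entry, are due to Elizalde~\cite{e2013}.

\begin{lemma}\label{lem:half}
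We have $c_d\leq\frac12\binom{2d}{d}$ for $1\leq d\leq m-1$. If $m=4$, then $c_2\leq2$.
\end{lemma}

\begin{proof}
Assume $A_0\cap A_d$. Record the interleaving of the left and right entries, from smallest to largest, as a word in the letters $L$ and $R$. The number $i$ of left entries below $X_{d+1}$ is determined by $\sigma$. The entry $X_{d+1}$ has rank $\sigma_{d+1}$ in the first occurrence and rank $\sigma_1$ in the second, and the shared entries contribute equally to both ranks. So the number of right entries below it is $j=i+\sigma_1-\sigma_{d+1}\neq i$. Hence exactly $i$ of the first $i+j$ letters of the word equal $L$. Exchanging $L$ and $R$ destroys this property, so at most half of the $\binom{2d}d$ words have it.

Now let $m=4$ and assume $A_0\cap A_2$. Both $X_1,X_3,X_5$ and $X_2,X_4,X_6$ are monotone, in directions determined by $\sigma$. So only the comparisons of $X_1$ with $X_6$ and of $X_2$ with $X_5$ can be undetermined. By symmetry we may take $\sigma_1<\sigma_2$, which gives $X_1<X_2$, $X_3<X_4$ and $X_5<X_6$. If $\sigma_1<\sigma_3$, then $X_1<X_5<X_6$. Otherwise $X_5<X_1<X_2$. In both cases at most one comparison is undetermined.
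\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CMP}]
Put $b_n=\alpha_n(12\dots m)/n!$, $r=m/(m+1)!$ and $\eps=1/(14\,(m+1)!)$. We claim that, for $n>m$,
\begin{equation}\label{eq:two}
b_{n-1}-b_n\leq r\,b_{n-m-1}\qquad\text{and}\qquad a_{n-1}-a_n\geq(r+\eps)\,a_{n-m-1}\;.
\end{equation}

If the first occurrence of $(12\dots m)$ ends at $n$, then $X_1,\dots,X_{n-m-1}$ avoids this pattern and $X_{n-m}>X_{n-m+1}<\dots<X_n$. These two events are independent, and the second has probability $\frac1{m!}-\frac1{(m+1)!}=r$. This proves the first inequality.

For the second, apply~\eqref{eq:key} with $n-m$ in place of $n$, and recall that $q_1=0$. By Theorem~\ref{thm:LB} we have $a_{n-m}\geq\lambda a_{n-m-1}$ and $a_{n-m-d}\leq\lambda^{1-d}a_{n-m-1}$. Therefore
\[
a_{n-1}-a_n\geq\left(\frac{\lambda}{m!}-\sum_{d=2}^{m-1}q_d\lambda^{1-d}\right)a_{n-m-1}=\left(r+\frac{1-E}{(m+1)!}\right)a_{n-m-1}\;,
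\]
where
\[
E=\frac{m+1}{m!-m}+\sum_{d=2}^{m-1}\frac{c_d\,\lambda^{1-d}}{(m+2)\cdots(m+d)}\;.
\]
We need $E\leq13/14=0.928\ldots$ If $m=4$, then $\lambda=19/20$, and Lemma~\ref{lem:half} gives
\[
E\leq\frac14+\frac{2}{6\lambda}+\frac{10}{42\lambda^2}<0.87\;.
\]
If $m\geq5$, then $\lambda\geq114/115$. Replace each $c_d$ by $\frac12\binom{2d}d$. The first term of the sum is then at most $3/(7\lambda)$, and the ratio of successive terms is less than $4/((m+3)\lambda)\leq1/(2\lambda)$. Thus
\[
E\leq\frac6{115}+\frac{3}{7(\lambda-1/2)}\leq\frac{6}{115}+\frac{690}{791}<0.925\;,
\]
and~\eqref{eq:two} is proved.

Consider the ratios $u_n=a_n/a_{n-1}$ and $v_n=b_n/b_{n-1}$. They lie in $(0,1]$ by Theorem~\ref{thm:LB}, and $u_n=v_n$ for $1\leq n\leq m$. If $n>m$ and $u_j\leq v_j$ for all $j<n$, then~\eqref{eq:two} gives
\[
1-u_n\geq\frac{r+\eps}{u_{n-m}\cdots u_{n-1}}\geq\frac{r}{v_{n-m}\cdots v_{n-1}}+\eps\geq1-v_n+\eps\;.
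\]
By induction, $u_n\leq v_n-\eps\leq(1-\eps)v_n$ for all $n>m$. Multiplying these inequalities gives $a_n\leq(1-\eps)^{n-m}b_n$.
\end{proof}

\section{The lower bound on $\rho_\sigma$}\label{sec:LB}

In~\cite{p2013} the lower bound is deduced from the one-sided Local Lemma of Peres and Schlag~\cite{ps2010}. In our setting, the usual induction behind that lemma takes a few lines.

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $x=1-\lambda=1/(m!-m)$. Since $m^2\leq m!$, we have $(m-1)x\leq m/m!$. Bernoulli's inequality then gives $x\lambda^{m-1}\geq x(1-m/m!)=1/m!$.

We show that $a_n\geq\lambda a_{n-1}$ by induction on $n$. For $1\leq n<m$ we have $a_n=a_{n-1}=1$. For $n\geq m$, the event $T=n$ implies the independent events $T>n-m$ and $A_{n-m}$. Hence, by the induction hypothesis,
\[
a_{n-1}-a_n\leq\frac{a_{n-m}}{m!}\leq\frac{a_{n-1}}{m!\,\lambda^{m-1}}\leq x\,a_{n-1}\;.\qedhere
\]
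\end{proof}

\section{The growth rate of a typical pattern}\label{sec:typ}

For $1\leq\ell\leq m-1$, say that $\sigma$ \emph{overlaps at $\ell$} if its first $\ell$ entries and its last $\ell$ entries have the same standardization. Note that $q_d=0$ unless $\sigma$ overlaps at $m-d$. The next lemma, and the block argument that proves it, come from~\cite{p2013}.

\begin{lemma}\label{lem:overlap}
Let $2\leq k\leq m/2$. The probability that a uniformly random $\sigma\in\S_m$ overlaps at some $\ell>k$ is at most $\frac2{(k+1)!}+m2^{-m/2}$.
\end{lemma}

\begin{proof}
Disjoint blocks of $\sigma$ have independent uniform standardizations. So an overlap at $\ell\leq m/2$ has probability $1/\ell!$, and these values of $\ell$ contribute at most $\sum_{\ell>k}1/\ell!\leq2/(k+1)!$.

For $1\leq d<m/2$, write the probability of an overlap at $m-d$ as $w_d\,2^{-m/2}$. As in Lemma~\ref{lem:pairs}, an overlap at $m-1$ forces $\sigma$ to be monotone, so $w_1=2^{m/2+1}/m!\leq1/3$. For $d\geq2$, cut $\sigma$ into blocks of length $d$, the last one possibly shorter. If $\sigma$ overlaps at $m-d$, the standardization of the first block determines those of all the others. The blocks after the second cover $m-2d$ entries, and at most one of them has length $1$. Since $j!\geq2^{j/2}$ for $j\geq2$, the overlap has probability at most $2^{-(m-2d-1)/2}/d!$. That is, $w_d\leq\sqrt2\cdot2^d/d!$.

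Thus $w_1<1$, $w_2<3$ and $w_d<2$ for $d\geq3$. There are fewer than $m/2$ values of $d$, so $\sum_d w_d\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
By Lemma~\ref{lem:overlap}, it suffices to treat a pattern with no overlap at any $\ell>k$. For such a pattern, $q_d=0$ when $d<m-k$. The event $A_d$ prescribes the order of $X_{m+1},\dots,X_{m+d}$, which is independent of $A_0$, so $q_d\leq1/(m!\,d!)$. Therefore
\[
q\leq\frac1{m!}\sum_{d\geq m-k}\frac1{d!}\leq\frac{2}{(m-k)!\,m!}\;,
\]
and Lemma~\ref{lem:wait} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bona} M.~B\'ona, \emph{On three different notions of monotone subsequences}, arXiv:0711.4325.

\bibitem{cde} H.~Crane, S.~DeSalvo and S.~Elizalde, \emph{The probability of avoiding consecutive patterns in the Mallows distribution}, arXiv:1609.01370.

\bibitem{e2006} S.~Elizalde, \emph{Asymptotic enumeration of permutations avoiding generalized patterns}, Adv. in Appl. Math. \textbf{36} (2006), 138--155.

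\bibitem{e2013} S.~Elizalde, \emph{The most and the least avoided consecutive patterns}, Proc. Lond. Math. Soc. \textbf{106} (2013), 957--979; arXiv:1203.1636.

\bibitem{survey} S.~Elizalde, \emph{A survey of consecutive patterns in permutations}, in Recent Trends in Combinatorics, Springer, 2016; arXiv:1504.07265.

\bibitem{el} S.~Elizalde and Y.~Lin, \emph{Penney's game for permutations}, Discrete Math. Theor. Comput. Sci. \textbf{28}:1 (2026); arXiv:2404.06585.

\bibitem{en2003} S.~Elizalde and M.~Noy, \emph{Consecutive patterns in permutations}, Adv. in Appl. Math. \textbf{30} (2003), 110--125.

\bibitem{go1981} L.~J.~Guibas and A.~M.~Odlyzko, \emph{String overlaps, pattern matching, and nontransitive games}, J. Combin. Theory Ser. A \textbf{30} (1981), 183--208.

\bibitem{p2013} G.~Perarnau, \emph{A probabilistic approach to consecutive pattern avoiding in permutations}, J. Combin. Theory Ser. A \textbf{120} (2013), 998--1011; arXiv:1208.5366.

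\bibitem{ps2010} Y.~Peres and W.~Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem{r2023} R.~Rastegar, \emph{Consecutive pattern containment and c-Wilf equivalence}, arXiv:2304.14733.

\bibitem{s1966} A.~D.~Solov'ev, \emph{A combinatorial identity and its application to the problem concerning the first occurrence of a rare event}, Theory Probab. Appl. \textbf{11} (1966), 276--282.

\bibitem{s1990} W.-C.~S.~Suen, \emph{A correlation inequality and a Poisson limit theorem for nonoverlapping balanced subgraphs of a random graph}, Random Structures Algorithms \textbf{1} (1990), 231--242.

\end{thebibliography}

\end{document}
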